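\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\renewcommand{\a}{\mathfrak a}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\CY}{\mathcal Y}
\newcommand{\Tell}{T_{\mathrm{ell}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ang}{ang}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator*{\av}{av}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newenvironment{proof}{\par{\it Proof. }}{\hfill$\Box$\par\medskip}

\begin{document}

\title{A direct proof of the asymptotic formula for weighted orbital integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
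\maketitle

\begin{abstract}
We give a short proof of the asymptotic formula of Arthur and Hoffmann for the invariant distributions $I_M(\gamma,f)$ on a real reductive group, for all Schwartz functions~$f$. The limit is obtained from Harish-Chandra's constant terms by dominated convergence, so that neither Arthur's formula on the Hecke algebra nor his outline of its extension is assumed. The residues are found by averaging the contour over all directions. This also corrects a constant in Hoffmann's statement, in which powers of $1/2$ have to be replaced by solid angles.
\end{abstract}

\section*{Introduction}

Let $M$ be a Levi subgroup of a connected reductive group $G$ over~$\R$. The weighted orbital integrals $J_M(\gamma,f)$ and their invariant counterparts $I_M(\gamma,f)$ enter the trace formula at the real place. As functions of $\gamma$ they obey differential equations, and in order to compute or compare them one needs a boundary condition at infinity. The asymptotic formula supplies it. One translates $\gamma$ by $\exp X$, lets $f$ follow by means of a multiplier, and determines the limit of $I_M(\gamma_X,f_X)$ as $X$ goes to infinity in a chamber of~$\a_M$.

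The existing proof has three stages. In a paper of almost seventy pages~\cite{asym}, Arthur computed the limit for $f$ in the Hecke algebra, as an integral over a contour off the tempered spectrum. In \S7 of that paper he outlined why the limit exists on the Schwartz space. Hoffmann assumed this outline, moved the contour to the tempered spectrum and arrived at an absolutely convergent expression, which is Theorem~1 of~\cite{H}.

The purpose of this paper is to prove that theorem without quoting any of the three stages. We start from Harish-Chandra's Plancherel theory and from the results that are needed to state the formula. In section~\ref{const} we approximate a Schwartz function, far out in the direction of a parabolic subgroup~$P$, by the kernel $f^P$ of the operator $\CI_P(\pi,f)J_{\bar P|P}(\pi)^{-1}$. In section~\ref{limit} this one estimate yields both the limit of the integrand of $J_M(\gamma_X,f_X)$ and an integrable majorant. Fubini's theorem then identifies the limit with an unnormalised weighted character. In section~\ref{contours} the residue calculus is reduced to the Gauss--Bonnet relation for a simplicial cone. The theorem follows in section~\ref{formula}.

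We prove it for all the groups, elements, test functions and normalisations allowed in~\cite{H}. However, the statement printed there is not correct, and two constants have to be changed. First, the multiplier must be a sum of exponentials and not a mean. Secondly, the factor $2^{-|B|}$ that a set $B$ of roots contributes to the coefficient $n^L(\tau)$ must be replaced by the solid angle of the cone spanned by~$B$. The second change has no effect when the roots are orthogonal, but for $SL(3,\R)$ it turns $3/4$ into~$2/3$. The example at the end shows that both changes are necessary.

Several ideas are borrowed. The plan of replacing $f_X$ by constant terms and treating $J_M$ before $I_M$ is Arthur's. Lemma~\ref{approx} uses Harish-Chandra's method of differential equations; much more general uniform estimates of this type are due to Delorme, Kr\"otz and Souaifi~\cite{DKS}. The description of asymptotics by an inverse intertwining operator is modelled on the $p$-adic work of Bezrukavnikov and Kazhdan~\cite{BK}. Weighted averages of contours occur in the residue calculus of van den Ban and Schlichtkrull~\cite{BS}. The shape of the final formula, the grouping of its terms and the cancellation of poles by reflections are Hoffmann's; we include proofs of what we need.

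\section{Weighted orbital integrals and multipliers}

We identify algebraic groups with their groups of real points and mostly keep the notation of~\cite{H}. Thus $\CL$ is the set of Levi subgroups containing a fixed minimal one~$M_0$, $\CL(M)$ the subset of those containing~$M$, and $\CP(M)$ the set of parabolic subgroups with Levi component~$M$. The Weyl group $W_0^G$ acts on $\a_0=\a_{M_0}$. We fix a maximal compact subgroup $K$ in good position and an invariant form on the Lie algebra that is positive on~$\a_0$. The spaces $\a_L$ are identified with their duals and carry the Euclidean measures, and $i\a_L^*$ carries the dual measure. The orthogonal projection of $Y$ to $\a_L$ is written~$Y_L$. For $Q=LU\in\CP(L)$ we have the modular character $\delta_Q=e^{2\rho_Q\circ H_L}$ and the map $H_Q(luk)=H_L(l)$. Measures satisfy $dg=dl\,du\,dk$, $\vol K=1$ and $\int_Ue^{-2\rho_Q(H_{\bar Q}(u))}du=1$.

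For $g\in Ke^HK$ with $H\in\a_0$ put $|g|=\|H\|$. If $H$ is dominant for a minimal parabolic subgroup with half-sum of roots~$\rho$, Harish-Chandra's function $\Xi$ satisfies
\begin{equation}\label{Xi}
\Xi(e^H)\le Ce^{-\rho(H)}(1+\|H\|)^d.
\end{equation}
Here and below $C$, $c$ and $d$ are positive constants that may change from line to line. Likewise $\|f\|$ denotes some continuous seminorm on the Schwartz space $\CC(G)$, and $\|f\|_j$ one that depends on an arbitrary exponent~$j$. None of them depends on~$X$.

A $(G,M)$ family has a limit $c_M=\lim_{\Lambda\to0}\sum_{Q\in\CP(M)}c_Q(\Lambda)/\theta_Q(\Lambda)$, see~\cite{inv}. The family $e^{-\Lambda(H_Q(x))}$ gives the volume $v_M(x)$ of the convex hull of the points $-H_Q(x)$. For regular $\gamma\in M$,
\[
J_M(\gamma,f)=|D^G(\gamma)|^{1/2}\int_{M_\gamma\backslash G}f(x^{-1}\gamma x)v_M(x)\,dx.
\]
Let $J_{Q|P}(\pi):\CI_P(\pi)\to\CI_Q(\pi)$ be the standard intertwining operators, in the compact picture. Put $\mu_{Q|P}=(J_{P|Q}J_{Q|P})^{-1}$, and let $r_{Q|P}$ be normalising factors as in~\cite[\S2]{Ftr}. The families
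\[
\CJ_Q=J_{Q|P}(\pi)^{-1}J_{Q|P}(\pi_\Lambda),\qquad
m_Q=\frac{\mu_{Q|P}(\pi)}{\mu_{Q|P}(\pi_{\Lambda/2})},\qquad
r_Q=\frac{r_{Q|P}(\pi_\Lambda)}{r_{Q|P}(\pi)}
\]
have limits $\CJ_M(\pi,P)$, $m_M(\pi,P)$ and $r_M(\pi,P)$. The trace of $\CI_P(\pi,f)$ times the limit of $m_Q^{-1}\CJ_Q$ is the weighted character $\phi_M(f,\pi)$. It defines a continuous map from $\CC(G)$ to the space $\CI(M)$ of functions $\hat F(\pi)=\tr\pi(F)$, $F\in\CC(M)$. The invariant distributions are defined by
\begin{equation}\label{defI}
J_M(\gamma,f)=\sum_{L\in\CL(M)}\hat I_M^L(\gamma,\phi_L(f)),
\end{equation}
where $\hat I_M^L(\gamma,\hat F)=I_M^L(\gamma,F)$. The rule for products of $(G,M)$ families (\cite[\S\S6--7]{inv}, \cite[\S2]{norm}) gives the identity of meromorphic functions
\begin{equation}\label{split}
\tr\bigl(\CI_P(\pi,f)\CJ_M(\pi,P)\bigr)=\sum_{L\in\CL(M)}m_M^L(\pi,P\cap L)\,\phi_L(f,\pi^L).
\end{equation}
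With $r$ in place of $m$ one obtains $\phi_M^r$ and $I_M^r$, which satisfy the same two equations.

We use the following standard facts. We write $\Pi_2(M_1)$ for the discrete series of $M_1$ modulo the centre and $\|\pi\|$ for the norm of the infinitesimal character of~$\pi$.

\medskip\noindent
(A) {\it The Fourier transform} (\cite{HC3}, \cite{Sch}). The map $f\mapsto\CI_{P_1}(\sigma,f)$, where $M_1\in\CL$, $P_1\in\CP(M_1)$ and $\sigma\in\Pi_2(M_1)$, is a topological isomorphism of $\CC(G)$ onto the space of smooth families of operators with two properties: they are compatible with $W_0^G$ and the intertwining operators, and all their derivatives decrease rapidly in $\|\sigma\|$ and the $K$-types. The inverse is $f=\int c_\pi\,d\pi$, where $c_\pi(x)=\tr(\pi(x)^{-1}\pi(f))$ and $d\pi$ is the Plancherel measure. By the bound of~\cite{CHH} on tempered matrix coefficients, every product $D$ of left and right derivatives satisfies
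\begin{equation}\label{CHH}
\int(1+\|\pi\|)^j\sup_G\frac{|Dc_\pi|}{\Xi}\,d\pi\le\|f\|_j.
\end{equation}

\noindent
(B) {\it Intertwining operators} (\cite[\S\S2--3]{int}, \cite[\S2]{Ftr}). For the normalising factors defined by $L$-functions, the scalars $r_{Q|P}(\sigma)^{-1}$ and the unitary operators $R_{Q|P}=r_{Q|P}^{-1}J_{Q|P}=R_{P|Q}^{-1}$ are smooth in~$\sigma$. Their derivatives grow polynomially in $\|\sigma\|$ and the $K$-type. For fixed $\sigma$ and a fixed $K$-type, their values at $\sigma_\lambda$ are holomorphic and of polynomial growth for small $\Re\lambda$. So are the logarithmic derivatives of the rank-one factors of~$r_{Q|P}$, apart from a possible simple pole on the imaginary axis.
\medskip

Let $L\in\CL$, and let $\CY\subset\a_0$ be a $W_0^L$-stable set with at most $|W_0^G|$ elements. For $F\in\CC(L)$, fact (A) allows us to define $F_\CY\in\CC(L)$ by multiplying the Fourier transform of $F$ at $\sigma\in\Pi_2(M_1)$ by the scalar
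\[
\sum_{Y\in\CY\cap\a_{M_1}}\sigma(e^Y).
\]
When $\CY=W_0^GX$ we write $F_X$. Each seminorm of $F_X$ is at most $(1+\|X\|)^d\|F\|$, with $d$ depending on the seminorm. If $X$ is regular in~$\a_M$, the points $Y$ are the images of $X$ under the embeddings $\a_M\to\a_{M_1}$ induced by~$G$. This is the multiplier of the asymptotic formula.

\begin{lemma}\label{mult}
If $\CY$ is the $W_0^L$-orbit of~$Y$, then uniformly in $Y$ and $l\in L$,
\[
|F_\CY(l)|\le\|F\|_j\,\Xi^L(l)\,(1+\|H_L(l)-Y_L\|)^{-j}.
\]
If $Y\in\a_L$, then $F_\CY(l)=F(le^{-Y})$.
\end{lemma}
\begin{proof}
We have $F_\CY(l)=F_{\CY-Y_L}(le^{-Y_L})$, so we may assume that $Y_L=0$. The multiplier is bounded by $|W_0^G|$, hence (\ref{CHH}) gives the case $j=0$. It is also constant along~$i\a_L^*$, so it commutes with multiplication by polynomials in $H_L(l)$. This gives the general case.
\end{proof}

\section{Constant terms}\label{const}

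Let $Q=LU\in\CP(L)$ and $f\in\CC(G)$. For tempered representations $\pi'$ of $L$ put
\[
A(\pi')=\CI_Q(\pi',f)\,J_{\bar Q|Q}(\pi')^{-1}.
\]
This operator has a kernel on $K\times K$ whose values are operators on the space of~$\pi'$. By (B), the factor $J^{-1}=r^{-1}R^{-1}$ preserves the smoothness and decay in~(A), and it is functorial in~$\pi'$. Hence, by (A) for~$L$, the value of the kernel at $(k_1,k_2)$ is $\pi'(F_{k_1,k_2})$ for a function $F_{k_1,k_2}\in\CC(L)$. This function depends continuously on~$f$, uniformly in $k_1,k_2$. Replacing $f$ by $f_X$ replaces it by $(F_{k_1,k_2})_X$.

Define $f^Q$ on $G\times G$ by
\[
f^Q(k_1,lk_2)=\delta_Q(l)^{-1/2}F_{k_1,k_2}(l),\qquad f^Q(ulx,\bar uly)=f^Q(x,y),
\]
where $l\in L$, $u\in U$ and $\bar u\in\bar U$. In other words,
\begin{equation}\label{kernel}
(A(\pi')\psi)(x)=\int_{\bar U\backslash G}f^Q(x,y)\psi(y)\,dy,\qquad\psi\in\CI_{\bar Q}(\pi').
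\end{equation}
It follows that passing from $f$ to $f(x^{-1}\cdot y)$ translates $f^Q$ on the right by~$(x,y)$. Note that $f^G(x,y)=f(x^{-1}y)$.

\medskip\noindent
(C) {\it Harish-Chandra's formulas for constant terms and the Plancherel measure} (\cite{HC2}, \cite{HC3}; see \cite[I.2--3, III.1]{PW} for the passage to induced representations). Let $f$ be $K$-finite. For almost all tempered~$\pi$, only finitely many irreducible tempered $\pi'$ satisfy $\CI_Q(\pi')\cong\pi$. Summing over them, put
\[
c_\pi^Q(l)=\sum_{\pi'}\tr\Bigl(\pi'(l)^{-1}\,[\CI_Q(\pi',f)J_{Q|\bar Q}(\pi')](1,1)\Bigr),
\]
where the brackets denote the kernel. Then $(\delta_Q^{1/2}c_\pi-c_\pi^Q)(le^{tZ})\to0$ as $t\to\infty$, for $l\in L$ and $Z$ in the chamber~$\a_Q^+$. Moreover, under induction $d\pi$ pulls back to $\mu_{\bar Q|Q}(\pi')\,d\pi'$.
\medskip

Since $\mu_{\bar Q|Q}J_{Q|\bar Q}=J_{\bar Q|Q}^{-1}$, Fourier inversion on $L$ gives
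\begin{equation}\label{intconst}
\int c_\pi^Q\,d\pi=F_{1,1}.
\end{equation}
Let $b_Q(H)$ be the least value at $H$ of a root of $\a_0$ in~$U$, with $b_G=\infty$.

\begin{lemma}\label{approx}
If $H$ is dominant for a minimal parabolic subgroup contained in~$Q$, then for all $f\in\CC(G)$ and $x,y\in G$,
\[
|f(x^{-1}e^Hy)-f^Q(x,e^Hy)|\le\|f\|\,e^{C(|x|+|y|)}\,e^{-\rho(H)}(1+\|H\|)^d\,e^{-c\,b_Q(H)}.
\]
\end{lemma}
\begin{proof}
Let $Q\ne G$. Seminorms grow at most exponentially under translation, so we may take $x=y=1$. By continuity we may take $f$ to be $K$-finite.

Choose a Cartan subalgebra containing~$\a_0$, with complex Weyl group~$W$. The real parts of tempered infinitesimal characters lie in a fixed rational lattice. We can therefore fix $Z\in\a_L$ with $b_Q(Z)\ge1$ on which they all take integer values. Write $H=H'+t_0Z$ with $H'$ dominant and $t_0=c\,b_Q(H)$, and put
\[
u(t)=(\delta_Q^{1/2}c_\pi)(e^{H'+tZ}),\qquad t\ge0.
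\]

The coefficients of $\prod_{w\in W}(s-wZ)=\sum z_is^i$ define central elements of~$U(\g)$. Replacing them by their eigenvalues on~$c_\pi$, we get a monic polynomial $p$ whose roots have integral real parts and are $O(\|\pi\|)$. The Harish-Chandra homomorphism $z\mapsto z_L$ satisfies
\[
\sum_i(z_i)_LZ^i=0,\qquad z-\delta_Q^{-1/2}\circ z_L\circ\delta_Q^{1/2}\in\bar{\mathfrak u}\,U(\g).
\]
Hence $p(\partial_t)u=(\delta_Q^{1/2}Dc_\pi)(e^{H'+tZ})$ for some $D\in\bar{\mathfrak u}\,U(\g)$ independent of~$\pi$. Moving the derivative in $\bar{\mathfrak u}$ across $e^{H'+tZ}$ gains a factor~$e^{-t}$. By~(\ref{Xi}),
\[
|u^{(i)}(t)|\le C_\pi(1+t)^d\quad(i\le|W|),\qquad|p(\partial_t)u(t)|\le C_\pi e^{-t/2},
\]
where $C_\pi$ is $e^{(\rho_Q-\rho)(H)}(1+\|H\|)^d$ times a fixed finite sum of suprema as in~(\ref{CHH}).

Call a function of $t$ small if it is $O(C_\pi(1+\|\pi\|)^{|W|}e^{-t/2})$. Suppose that $(\partial_t-s)q$ divides~$p(\partial_t)$, that $v=qu$, and that $v_1=(\partial_t-s)v$ is small. As $v$ grows polynomially,
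\[
v(t)=-\int_t^\infty e^{s(t-t')}v_1(t')\,dt'\quad\text{or}\quad v(t)=e^{st}v(0)+\int_0^te^{s(t-t')}v_1(t')\,dt'
\]
according as $\Re s\ge1$ or $\Re s\le-1$. In both cases $v$ is small. Removing such factors one at a time, we see that $p_0(\partial_t)u$ is small, where $p_0$ is the factor of $p$ with imaginary roots. For imaginary~$s$, the first integral is a right inverse of $\partial_t-s$ that preserves smallness. So $u$ is the sum of a small function and an exponential polynomial with imaginary exponents. A nonzero exponential polynomial of this kind cannot tend to zero, so by (C) ours is $c_\pi^Q(e^{H'+tZ})$. Now put $t=t_0$ and integrate over~$\pi$, using (\ref{CHH}) and~(\ref{intconst}).
\end{proof}

\section{The limit of the weighted orbital integrals}\label{limit}

Fix $P=MN\in\CP(M)$, an element $\gamma\in M$ that is regular in~$M$, and $r>0$. From now on $X\in\a_M$ satisfies $\alpha(X)>r\|X\|$ for the simple roots of~$P$, and $X\to\infty$ means $\|X\|\to\infty$ in this cone. Put $a=e^X$ and $\gamma_X=\gamma a$.

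Every unit vector in the closure of the cone has stabiliser~$W_0^M$. By compactness, $\|X-Y\|\ge c\|X\|$ for all $Y\ne X$ in~$W_0^GX$, and since $\|Y\|=\|X\|$,
\begin{equation}\label{sep}
\|X-Y_M\|\ge\frac{\langle X-Y,X\rangle}{\|X\|}=\frac{\|X-Y\|^2}{2\|X\|}\ge c\|X\|.
\end{equation}
We use nothing about the points $Y$ except (\ref{sep}) and $\|Y\|=\|X\|$. Therefore this section also applies to $(L,P\cap L)$ in place of $(G,P)$, for any $L\in\CL(M)$, with the multiplier still defined by~$W_0^GX$.

Write $g\in\bar N\,l(g)K$ with $l(g)\in M$. Our majorant will be
\[
\omega(g)=\delta_P(l(g))^{-1/2}\,\Xi^M(l(g)).
\]

\noindent
(D) {\it Classical inequalities} (\cite{HC1}, \cite[Ch.~4, 7]{Wa}). For $g\in Ke^HK$ with $H$ dominant, Kostant's convexity theorem gives $|l(g)|\le|g|$ and $\omega(g)\ge e^{-\rho(H)}$. For $n\in N$, the vector $H_{\bar P}(n)$ is a nonnegative combination of the roots of~$P$, and $|n|\le C(1+\|H_{\bar P}(n)\|)$. For large~$d$,
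\begin{gather*}
\delta_P(m)^{1/2}\int_N\omega(mn)(1+|n|)^{-d}\,dn\le C\,\Xi^M(m)\qquad(m\in M),\\
\int_{M_\gamma\backslash M}\Xi^M(x^{-1}\gamma x)(1+|x^{-1}\gamma x|)^{-d}\,dx<\infty.
\end{gather*}

\begin{lemma}\label{major}
Let $k\in K$ and $p=mn\in MN$ with $H_M(m)=H_M(\gamma)$. For large~$X$,
\begin{align*}
|f^P(k,pk)|&\le\|f\|_j\,\omega(p)(1+|m|+|n|)^{-j},\\
|\delta_P(a)^{1/2}f_X(k^{-1}apk)-f^P(k,pk)|&\le\|f\|_j\,\omega(p)(\|X\|+|m|+|n|)^{-j}.
\end{align*}
\end{lemma}
\begin{proof}
Put $l=l(p)=m\,l(n)$, so that $H_M(l)=H_M(\gamma)+H_{\bar P}(n)$. By~(D) we have $|n|\le C(1+|l|)$ and $|m|\le|l|+|n|$, hence
\[
|l|\le|p|\le|m|+|n|\le C(1+|l|).
\]
Now $f^P(k,pk)=\delta_P(l)^{-1/2}F(l)$ with $F=F_{k,k'}$ for some $k'\in K$, and the first inequality follows. For the second one we fix a small $\eta>0$.

Suppose that $|l|\le\eta\|X\|$. We apply Lemma~\ref{approx} to $f_X$ with $Q=P$, $H=X$, $x=k$ and $y=pk$. As $b_P(X)\ge r\|X\|$ and $\omega(p)\ge e^{-C|p|}$, it shows for small $\eta$ that
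\[
\delta_P(a)^{1/2}f_X(k^{-1}apk)=\delta_P(l)^{-1/2}F_X(al)+O\bigl(\|f\|\,\omega(p)e^{-c\|X\|}\bigr).
\]
Split $W_0^GX$ into $W_0^M$-orbits and apply Lemma~\ref{mult}. The orbit $\{X\}$ contributes exactly $F(l)$ to~$F_X(al)$. For any other orbit, $\|H_M(al)-Y_M\|\ge(c-\eta)\|X\|$ by~(\ref{sep}), so it contributes at most $\|f\|_j\,\Xi^M(l)\|X\|^{-j}$. This settles the first case.

Suppose that $|l|>\eta\|X\|$. The first inequality takes care of $f^P(k,pk)$. Write $k^{-1}apk=k_1^{-1}e^Hk_2$ with $H$ dominant. By~(D),
\[
\|H\|^2\ge|al|^2=\|X\|^2+2\langle X,H_M(l)\rangle+|l|^2\ge\|X\|^2+|l|^2-C\|X\|.
\]
So $\|H\|\ge|l|$ and $\|H\|\ge(1+c)\|X\|$ for large~$X$. Let $Q=LU$ be the standard parabolic subgroup such that the simple roots of $L$ are those with $\alpha(H)\le\kappa\|H\|$. Then $b_Q(H)\ge\kappa\|H\|$ and $\|H-H_L\|\le C\kappa\|H\|$. If the constant $\kappa>0$ is small enough, then for all $Y\in W_0^GX$,
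\[
\|H_L-Y_L\|\ge\|H_L\|-\|X\|\ge c\|H\|.
\]
Lemma~\ref{approx}, Lemma~\ref{mult} and (\ref{Xi}) for $L$ now give
\[
|f_X(k_1^{-1}e^Hk_2)|\le\|f\|_j\,e^{-\rho(H)}\|H\|^{-j}.
\]
It remains to note that $e^{-\rho(H)}\le\omega(ap)=\delta_P(a)^{-1/2}\omega(p)$.
\end{proof}

\begin{prop}\label{geom}
For every $f\in\CC(G)$, the limit of $J_M(\gamma_X,f_X)$ exists and equals the ordinary orbital integral $J_M^M(\gamma,h)$ of the function
\[
h(m)=\delta_P(m)^{1/2}\int_K\int_Nf^P(k,mnk)\,v_M(n)\,dn\,dk.
\]
It depends continuously on~$f$.
\end{prop}
\begin{proof}
For large $X$ the element $\gamma_X$ is regular in~$G$. Let $m=x^{-1}\gamma x$ with $x\in M$, and define $n_X\in N$ by $n_X^{-1}(am)n_X=amn$. The usual change of variables from $n_X$ to $n$ turns $J_M(\gamma_X,f_X)$ into
\[
|D^M(\gamma)|^{1/2}\int_{M_\gamma\backslash M}\int_K\int_N\delta_P(am)^{1/2}f_X(k^{-1}amnk)\,v_M(n_X)\,dn\,dk\,dx.
\]
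Let $\vartheta$ be conjugation by $(am)^{-1}$, so that $n=\vartheta(n_X)^{-1}n_X$. Solving this equation along the central series of $N$ expresses $\log n_X$ as a fixed polynomial in $\log n$ and the operators $\vartheta$ and $(1-\vartheta)^{-1}$ on~$\mathfrak n$. We have $\|\vartheta\|\le e^{C|m|}$. Also $\det(1-\vartheta)$ depends only on $\gamma_X$ and tends to~$1$. Thus $|n_X|\le C(1+|m|+|n|)$, and $v_M(n_X)\le C(1+|m|+|n|)^d$. For fixed $m$ and $n$ we have $\vartheta\to0$, hence $n_X\to n$. By Lemma~\ref{major} and~(D), the dominated convergence theorem applies, and the limit is bounded by a seminorm of~$f$.
\end{proof}

To evaluate the limit we may now restrict $f$ to the dense subspace of $K$-finite functions of compact support, the Hecke algebra.

\begin{lemma}\label{spec}
Let $f$ be in the Hecke algebra and let $\eps\in\a_P^+$ be small. Then $h_\eps=h\,e^{\eps\circ H_M}$ belongs to~$\CC(M)$, and for tempered representations $\pi$ of~$M$,
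\[
\tr\pi(h_\eps)=\tr\bigl(\CI_P(\pi_\eps,f)\CJ_M(\pi_\eps,P)\bigr).
\]
\end{lemma}
\begin{proof}
By (B), $A(\pi_\lambda)$ is holomorphic and rapidly decreasing for small $\Re\lambda$. A contour shift along $\a_M^*$ in the inversion formula shows that $F_{k_1,k_2}e^{\eps\circ H_M}\in\CC(M)$ and that (\ref{kernel}) holds for~$\pi_\eps$. The same $\eps$ works for all derivatives of~$f$, since they only multiply $A(\pi_\lambda)$ by operators polynomial in~$\lambda$. By (D) we have $\eps(H_{\bar P}(n))\ge c|n|-C$. So $f^P$ and each of its right derivatives is bounded at $(k_1,mnk_2)$ by a multiple of
\[
e^{-\eps(H_M(m))}\,\omega(mn)(1+|m|)^{-j}e^{-c|n|}.
\]
The integrand of $h$ is $f^P(x,y)v_M(y)$ at $(x,y)=(k,mnk)$. Left derivatives in $m$ can be transferred to~$x$, and right derivatives, after conjugating~$n$, to the right of~$y$. The right derivatives of $v_M$ are $O((1+|n|)^d)$, because $v_M$ is left $M$-invariant and polynomial in the~$H_Q$, whose right derivatives are bounded. Hence (D) shows that $h_\eps\in\CC(M)$. The same bounds make the following integrals absolutely convergent when paired with $K\cap M$-finite vectors.

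For $K$-finite $\psi\in\CI_P(\pi_\eps)$ put
\[
(A'\psi)(k)=\int_Gf^P(k,y)\,v_M(y)\,\psi(y)\,dy.
\]
This operator has finite rank. Writing $y=mnk'$ and integrating its kernel over the diagonal, we get $\tr A'=\tr\pi(h_\eps)$.

Alternatively, we can integrate first over~$\bar N$. Let $Q=MN_Q\in\CP(M)$ and $\Lambda\in i\a_M^*$. In the compact picture, multiplication by $e^{\Lambda\circ H_P}$ is the identity map $\CI_P(\pi_\eps)\to\CI_P(\pi_{\eps+\Lambda})$, and similarly for~$Q$. Since $\bar N=(\bar N\cap N_Q)(\bar N\cap\bar N_Q)$ and $H_Q$ is left $N_Q$-invariant,
\[
\int_{\bar N}\bigl(e^{\Lambda\circ(H_P-H_Q)}\psi\bigr)(\bar ny)\,d\bar n=\bigl(J_{\bar P|Q}(\pi_\eps)J_{Q|P}(\pi_{\eps+\Lambda})\psi\bigr)(y).
\]
The operator on the right is $J_{\bar P|P}(\pi_\eps)\CJ_Q$. Divide by $\theta_Q(\Lambda)$ and sum over~$Q$. On the left, the factor in front of $\psi$ becomes the Fourier transform of the characteristic function of a polytope of volume $v_M(\bar ny)$. It is bounded by that volume and tends to it as $\Lambda\to0$. Therefore
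\[
\int_{\bar N}v_M(\bar ny)\psi(\bar ny)\,d\bar n=\bigl(J_{\bar P|P}(\pi_\eps)\CJ_M(\pi_\eps,P)\psi\bigr)(y).
\]
By~(\ref{kernel}), $A'=A(\pi_\eps)J_{\bar P|P}(\pi_\eps)\CJ_M(\pi_\eps,P)=\CI_P(\pi_\eps,f)\CJ_M(\pi_\eps,P)$.
\end{proof}

\section{Averaging contours}\label{contours}

Let $V$ be a Euclidean space. Consider functions $\varphi/\Pi$ on~$iV^*$, where $\varphi$ is a Schwartz function and $\Pi(\lambda)=\prod_i\lambda(v_i)$ with nonzero $v_i\in V$. For $\xi\in V^*$ with $\Pi(\xi)\ne0$ put
\[
\int^\xi\frac\varphi\Pi\,d\lambda=\lim_{t\downarrow0}\int_{iV^*}\frac{\varphi(\lambda)}{\Pi(\lambda+t\xi)}\,d\lambda.
\]
If the signs are chosen so that all $\xi(v_i)>0$, the limit is the integral of the Fourier transform of $\varphi$ at $\sum s_iv_i$ over all $s_i\ge0$. So it exists, is continuous in~$\varphi$ and depends only on the chamber of~$\xi$. It does not change when $\varphi$ and $\Pi$ are multiplied by the same linear form, because the two integrals differ by $t$ times a convergent one. Hence $\int^\xi$ is a linear functional of the function $\varphi/\Pi$, and it is the ordinary integral if that function is Schwartz. The same is then true of its average over all unit vectors~$\xi$, which we denote by~$\av\int$.

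For a linearly independent set $E\subset V$, let $\ang(E)$ be the proportion of the unit ball in the span of $E$ that lies in the cone generated by~$E$, with $\ang(\emptyset)=1$. For $B'\subset E$, let $\ext(B',E)$ be the proportion of the unit ball in $B'^\perp$ that is positive on $E\setminus B'$. The Gauss--Bonnet relation for cones (\cite{McM}, \cite[Cor.~4.4]{AL}) states that
\begin{equation}\label{GB}
\sum_{B'\subset E}(-1)^{|E\setminus B'|}\ang(B')\ext(B',E)=0\qquad\text{if }E\ne\emptyset.
\end{equation}

We recall the elliptic virtual characters of~\cite{temp}. For $\sigma\in\Pi_2(M_1)$, the reduced roots $\alpha$ with $\mu_\alpha(\sigma)=0$ form a root system $\Sigma_\sigma$, whose Weyl group fixes~$\sigma$. An element $\tau$ of $\Tell(L_1)$ is a class of triples $(M_1,\sigma,u)$. Here $u$ belongs to the $R$-group of $\sigma$ in~$L_1$, so it fixes $\sigma$ and a positive system of~$\Sigma_\sigma^{L_1}$, and its space of fixed vectors in $\a_{M_1}$ is~$\a_{L_1}$. The order of its centraliser in the $R$-group is denoted by $k^{L_1}(\tau)$. Let $\Tell(L_1)^1$ consist of the $\tau$ that are trivial on $\exp\a_{L_1}$, and fix such a~$\tau$.

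For a reduced root $\beta$ of~$\a_{L_1}$, the rank-one factor $\mu_\beta(\tau_\lambda)$ is a function of $z_\beta=\langle\lambda,\beta\rangle$. Let $2n_\beta(\tau)$ be its order at~$0$, and let $\Sigma_\tau$ be the set of $\beta$ with $n_\beta(\tau)>0$. Let $m_\beta'(z)$ be $-\frac12$ times its logarithmic derivative or, in the case of~$r$, the logarithmic derivative of $r_\beta(\tau_\lambda)$. We use two known properties of these functions. First, $m_\beta'(z)+n_\beta(\tau)/z$ is smooth on the imaginary axis, and all its derivatives grow polynomially in $z$ and~$\tau$ (\cite{HC3}, \cite[\S2]{Ftr}). Secondly, for $L_1\subset M$, \cite[Cor.~7.3]{Eis} gives
\begin{equation}\label{prod}
m_M(\tau_\lambda^M,P)=\sum_B\vol(B_M)\prod_{\beta\in B}m_\beta'(z_\beta).
\end{equation}
The sum is over the sets $B$ of reduced roots of $\a_{L_1}$ in $\bar N$ whose projections to $\a_M$ form a basis $B_M$ of~$\a_M^G$, and $\vol$ denotes the volume of the parallelepiped spanned by a set of vectors.

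The next lemma is contained in Lemma~1 of~\cite{H}. Let $L_\beta\supset L_1$ be the Levi subgroup with $\a_{L_\beta}=\ker\beta$.

\begin{lemma}\label{refl}
For $\beta\in\Sigma_\tau$, the reflection of $\a_{L_1}$ in $\ker\beta$ is induced by an element of $W_0^{L_\beta}$ that fixes $L_1$ and~$\tau$.
\end{lemma}
\begin{proof}
The sum of the positive roots of $\Sigma_\sigma^{L_1}$ is fixed by $u$ and orthogonal to~$\a_{L_1}$. So it is zero, and $\Sigma_\sigma^{L_1}$ is empty. Thus the roots in $\Sigma_\sigma^{L_\beta}$ that restrict to positive multiples of $\beta$ form a positive system. It is nonempty and $u$-stable, and its sum, being fixed by~$u$, is a positive multiple of~$\beta$. The corresponding longest Weyl element commutes with~$u$, so it fixes $(M_1,\sigma,u)$ and preserves~$\a_{L_1}$. It is trivial on $\ker\beta$ and maps $\beta$ to~$-\beta$.
\end{proof}

For $L\in\CL(L_1)$ we define
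\begin{equation}\label{ntilde}
\tilde n^L(\tau)=\sum_{B'}\ang(B')\prod_{\beta\in B'}n_\beta(\tau),
\end{equation}
where $B'$ runs through the bases of $\a_{L_1}^L$ that consist of reduced roots of a fixed parabolic subgroup in $\CP^L(L_1)$. That subgroup does not matter, because the reflections in Lemma~\ref{refl} preserve the numbers $n_\beta(\tau)$ and those from $L$ generate a group that is transitive on the chambers of~$\Sigma_\tau^L$. The constant $n^L(\tau)$ of \cite{H} has $2^{-|B'|}$ in place of $\ang(B')$.

As usual, $d_{L_1}^G(L,S)$ is zero unless $\a_{L_1}^G=\a_{L_1}^L\oplus\a_{L_1}^S$, in which case it is the volume spanned by orthonormal bases of the two summands.

\begin{lemma}\label{res}
For $L_1\subset M$, $\eps\in\a_P^+$ and every Schwartz function $\varphi$ on~$i\a_{L_1}^*$,
\begin{multline*}
\int_{i\a_{L_1}^*}^\eps\varphi(\lambda)\,m_M(\tau_\lambda^M,P)\,d\lambda\\
=\sum_{L\in\CL(L_1)}\sum_{S\in\CL(M)}d_{L_1}^G(L,S)\,\tilde n^L(\tau)\,\av\int_{i\a_L^*}\varphi(\lambda)\,m_M^S(\tau_\lambda^M,P\cap S)\,d\lambda.
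\end{multline*}
\end{lemma}
\begin{proof}
Fix a set $B$ in~(\ref{prod}). The $z_\beta$ with $\beta\in B$ are independent coordinates, so distributions in different $z_\beta$ can be multiplied. Let $b_\beta$ be $m_\beta'$ with its pole read as $1/(z_\beta-0)$. Let $\Delta_\beta=n_\beta(\tau)\delta(z_\beta)$, the Dirac function being taken with respect to $|dz|/2\pi$. In an integral~$\int^\xi$, the function $m_\beta'$ acts as
\[
b_\beta^\xi=\begin{cases}b_\beta&\text{if }\langle\xi,\beta\rangle<0,\\b_\beta-\Delta_\beta&\text{if }\langle\xi,\beta\rangle>0.\end{cases}
\]
In particular $b_\beta^\eps=b_\beta$. We have
\begin{equation}\label{key}
\prod_{\beta\in B}b_\beta=\sum_{B=B'\sqcup B''}\ang(B')\prod_{\beta\in B'}\Delta_\beta\;\av_{\xi\perp B'}\prod_{\beta\in B''}b_\beta^\xi.
\end{equation}
Indeed, when the right-hand side is multiplied out, the coefficient of $\prod_E\Delta_\beta\prod_{B\setminus E}b_\beta$ is the sum in~(\ref{GB}), which is $1$ for $E=\emptyset$ and $0$ otherwise.

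Given $B'$ and~$B''$, let $\a_{L_1}^L$ be the span of $B'$ and $\a_M^S$ the span of~$B_M''$. The Dirac functions restrict the integration to $i\a_L^*$ and contribute $\vol(B')^{-1}$. Adjoin to $B''$ an orthonormal basis of $\a_{L_1}^M$. This gives a basis of $\a_{L_1}^S$ of volume $\vol(B_M'')$, and adjoining $B'$ as well gives a basis of $\a_{L_1}^G$ of volume $\vol(B_M)$. Hence
\[
\vol(B_M)=d_{L_1}^G(L,S)\vol(B')\vol(B_M'').
\]
Now fix $L$ and $S$ with $d_{L_1}^G(L,S)\ne0$. No root of $\a_{L_1}$ in $L$ is a root in~$M$, so those in $\bar N$ form a positive system for~$L$, and $B'$ and $B''$ vary independently. The sum over $B'$ is~(\ref{ntilde}), and the sum over $B''$ is (\ref{prod}) for the group~$S$.
\end{proof}

\section{The asymptotic formula}\label{formula}

The formula is stated in terms of the Fourier transform of the ordinary orbital integral on~$M$. By the unweighted case of \cite[Thm.~4.1]{Ftr}, for $F\in\CC(M)$,
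\begin{equation}\label{inv}
J_M^M(\gamma,F)=\sum_{\substack{L_1\in\CL\\L_1\subset M}}\frac{|W_0^{L_1}|}{|W_0^M|}\sum_{\tau\in\Tell(L_1)^1}\frac1{k^{L_1}(\tau)}\int_{i\a_{L_1}^*}\Phi_{M,L_1}^M(\gamma,\check\tau_{-\lambda})\hat F_{L_1}(\tau_\lambda)\,d\lambda.
\end{equation}
Here $\hat F_{L_1}(\tau)=\hat F(\tau^M)$. The functions $\Phi_{M,L_1}^M$ are equivariant under conjugation and smooth in~$\lambda$, and their derivatives grow polynomially in $\lambda$ and~$\tau$.

\begin{theo}\label{main}
Let $P\in\CP(M)$, let $\gamma\in M$ be regular in~$M$, and let $f\in\CC(G)$. As $X\to\infty$ in the cone given by $P$ and any $r>0$,
\begin{multline*}
\lim I_M(\gamma_X,f_X)=\sum_{\substack{L_1,L\in\CL\\L_1\subset L}}\frac{|W_0^{L_1}|}{|W_0^G|}\sum_{\tau\in\Tell(L_1)^1}\int_{i\a_L^*}\hat f_{L_1}(\tau_\lambda)\frac{\tilde n^L(\tau)}{k^{L_1}(\tau)}\\
\times\sum_{S\in\CL(L_1)}d_{L_1}^G(L,S)\sum_{\substack{w\in W_0^G/W_0^M\\L_1\subset wM\subset S}}\Phi_{wM,L_1}^{wM}(w\gamma,\check\tau_{-\lambda})\,m_{wM}^S(\tau_\lambda^{wM},wP\cap S)\,d\lambda.
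\end{multline*}
The integrand is smooth in $\lambda$ and invariant under the action of $W_0^G$ on $(L_1,L,\tau,\lambda)$. The sum over $\tau$ and the integral over $\lambda$ converge absolutely. For any family of normalising factors as in \cite[\S2]{Ftr}, the same holds with $I_M^r$ and $r_{wM}^S$ in place of $I_M$ and~$m_{wM}^S$.
\end{theo}
\begin{proof}
The argument is the same for $m$ and for~$r$. Fix $\eps\in\a_P^+$. For $L\in\CL(M)$ and $\varphi\in\CI(L)$, let $\Theta^L(\varphi)$ be the right-hand side of~(\ref{inv}) with $\int$ replaced by $\int^\eps$ and $\hat F_{L_1}(\tau_\lambda)$ replaced by $m_M^L(\tau_\lambda^M,P\cap L)\varphi(\tau_\lambda^L)$. By~(\ref{prod}), $\Theta^L$ is a continuous functional.

Let $f$ be in the Hecke algebra. Apply (\ref{inv}) and Lemma~\ref{spec} to $h_{t\eps}$, and let $t\downarrow0$. The left-hand side tends to $J_M^M(\gamma,h)$. On the right-hand side only finitely many $\tau$ occur. Multiply the trace in~(\ref{split}), taken at $\tau_\lambda^M$, by the product of the $z_\beta$ over the reduced roots in~$\bar N$. The result is holomorphic and rapidly decreasing for small $\Re\lambda$, as one sees from (\ref{split}) and (\ref{prod}) for the factors in~(B). So the integrals tend to the integrals~$\int^\eps$. By Proposition~\ref{geom} and~(\ref{split}),
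\begin{equation}\label{limJ}
\lim J_M(\gamma_X,f_X)=\sum_{L\in\CL(M)}\Theta^L(\phi_L(f)).
\end{equation}
Both sides are continuous, so this holds for all $f\in\CC(G)$. As noted in section~\ref{limit}, it also holds for every group in $\CL(M)$ in place of~$G$, with the multiplier unchanged.

The multiplier acts by scalars on induced representations. So if $\phi_L(f)=\hat F$, then $\phi_L(f_X)=\widehat{F_X}$. Comparing (\ref{limJ}) with~(\ref{defI}), we see by induction on $\dim L$ that $I_M^L(\gamma_X,F_X)\to\Theta^L(\hat F)$ for all $L\in\CL(M)$ and $F\in\CC(L)$. In particular,
\[
\lim I_M(\gamma_X,f_X)=\Theta^G(\hat f).
\]

The number $\Theta^G(\hat f)$ does not change when $(M,P,\gamma)$ is conjugated by $w\in W_0^G$. We average over $W_0^G/W_0^M$ and apply Lemma~\ref{res}. This gives the asserted formula with $\av\int$ in place of~$\int$. The invariance of the integrand follows by transport of structure.

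It remains to show that the poles cancel. Fix $L_1$ and~$S$. Let $\Psi(\tau,\lambda)$, for $\lambda\in i\a_{L_1}^*$, be $\hat f_{L_1}(\tau_\lambda)$ times the sum over $w$ in the theorem. Let $\Pi$ be the product of the $z_\beta$ over $\beta\in\Sigma_\tau^S$ modulo sign. By~(\ref{prod}), $\Pi\Psi$ is a Schwartz function of $\lambda$ whose seminorms decrease rapidly in~$\tau$. By Lemma~\ref{refl}, $\Psi$ is even across each of the hyperplanes $z_\beta=0$. An even function has no simple pole, so $\Pi\Psi$ vanishes on these hyperplanes. By Taylor's formula, division by $z_\beta$ is a continuous operation on the Schwartz functions that vanish for $z_\beta=0$. Dividing by one factor at a time, we find that $\Psi$ is itself a Schwartz function with seminorms decreasing rapidly in~$\tau$. So is its restriction to~$i\a_L^*$. Hence $\av\int$ is the ordinary integral, and the whole expression converges absolutely.
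\end{proof}

{\noindent\it Example.} We compare the theorem with the statement in~\cite{H} when $M=M_0$. The multiplier printed there is $|W_0^G|^{-1}$ times ours. It would divide the left-hand side by $|W_0^G|$, already in real rank one, where the two right-hand sides agree. So that factor has to be dropped.

Now let $G=SL(3,\R)$. Then $L_1=M_0$, and $\tau$ is a character of $\{\pm1\}^2$. If $\tau\ne1$ or $L\ne G$, then $\Sigma_\tau^L$ has rank at most one, and $\tilde n^L(\tau)=n^L(\tau)$. For $\tau=1$ all $n_\beta(\tau)$ equal~$1$. The three pairs of positive roots enclose angles of $60$, $60$ and $120$ degrees, so that
\[
\tilde n^G(1)=\tfrac16+\tfrac16+\tfrac13=\tfrac23,\qquad n^G(1)=\tfrac14+\tfrac14+\tfrac14=\tfrac34.
\]
The two right-hand sides therefore differ by a nonzero multiple of $\tr\CI_P(1,f)$, and the formula with $n^L(\tau)$ is false for this group.

The discrepancy arises as follows. Instead of using~(\ref{key}), one can write each $b_\beta$ as $\frac12\Delta_\beta$ plus a Cauchy principal value, as is done in~\cite{H}. The computation in Lemma~\ref{res} then gives the constants $n^L(\tau)$. The resulting formula for the limit is true, provided that each monomial of~(\ref{prod}) is integrated separately as an iterated principal value. But such integrals do not add up to the integral of the sum. On the plane $x+y+z=0$, the function $\frac1{xy}+\frac1{yz}+\frac1{zx}$ vanishes, whereas by the Poincar\'e--Bertrand formula the three iterated principal values add up to a nonzero multiple of the Dirac measure.

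\begin{thebibliography}{99}

\bibitem{AL} D.~Amelunxen, M.~Lotz, Intrinsic volumes of polyhedral cones: a combinatorial perspective, arXiv:1512.06033.

\bibitem{Sch} J.~Arthur, A theorem on the Schwartz space of a reductive Lie group, Proc. Nat. Acad. Sci. USA 72 (1975), 4718--4719.

\bibitem{inv} J.~Arthur, The trace formula in invariant form, Ann. of Math. 114 (1981), 1--74.

\bibitem{Eis} J.~Arthur, On a family of distributions obtained from Eisenstein series II, Amer. J. Math. 104 (1982), 1289--1336.

\bibitem{PW} J.~Arthur, A Paley--Wiener theorem for real reductive groups, Acta Math. 150 (1983), 1--89.

\bibitem{int} J.~Arthur, Intertwining operators and residues I. Weighted characters, J. Funct. Anal. 84 (1989), 19--84.

\bibitem{temp} J.~Arthur, On elliptic tempered characters, Acta Math. 171 (1993), 73--138.

\bibitem{Ftr} J.~Arthur, On the Fourier transforms of weighted orbital integrals, J. reine angew. Math. 452 (1994), 163--217.

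\bibitem{norm} J.~Arthur, Canonical normalization of weighted characters and a transfer conjecture, C. R. Math. Acad. Sci. Soc. R. Can. 20 (1998), 33--52.

\bibitem{asym} J.~Arthur, An asymptotic formula for real groups, J. reine angew. Math. 601 (2006), 163--230.

\bibitem{BS} E.~van den Ban, H.~Schlichtkrull, A residue calculus for root systems, Compositio Math. 123 (2000), 27--72.

\bibitem{BK} R.~Bezrukavnikov, D.~Kazhdan, Geometry of second adjointness for $p$-adic groups, Represent. Theory 19 (2015), 299--332.

\bibitem{CHH} M.~Cowling, U.~Haagerup, R.~Howe, Almost $L^2$ matrix coefficients, J. reine angew. Math. 387 (1988), 97--110.

\bibitem{DKS} P.~Delorme, B.~Kr\"otz, S.~Souaifi, The constant term of tempered functions on a real spherical space, arXiv:1702.04678.

\bibitem{HC1} Harish-Chandra, Harmonic analysis on real reductive groups I, J. Funct. Anal. 19 (1975), 104--204.

\bibitem{HC2} Harish-Chandra, Harmonic analysis on real reductive groups II, Invent. Math. 36 (1976), 1--55.

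\bibitem{HC3} Harish-Chandra, Harmonic analysis on real reductive groups III, Ann. of Math. 104 (1976), 117--201.

\bibitem{H} W.~Hoffmann, Asymptotic and descent formulas for weighted orbital integrals, arXiv:0808.4144.

\bibitem{McM} P.~McMullen, Non-linear angle-sum relations for polyhedral cones and polytopes, Math. Proc. Cambridge Philos. Soc. 78 (1975), 247--261.

\bibitem{Wa} N.~Wallach, Real reductive groups I, Academic Press, 1988.

\end{thebibliography}

\end{document}
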